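\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\etal}{\emph{et al.}}
\newcommand{\Vor}{\mathord{\it Vor}}

\title{Generalized Delaunay Graphs Admit Competitive Oblivious Routing, with Ratio $5/2$ for Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study routing on Delaunay graphs when each vertex knows only its neighbors and the message carries only the location of its destination. We show that such oblivious routing can be competitive. For every convex shape $C$, we give a deterministic oblivious algorithm for the Delaunay graph defined by $C$ whose routing ratio is linear in the aspect ratio of $C$. This dependency is optimal. For the classical Delaunay triangulation, the routing ratio is at most $5/2$. The previous bound was $3.56$, for an algorithm that also needs the location of the source, and the known lower bound is $1.70$. It follows that empty circles allow strictly better local routing than empty squares or empty equilateral triangles.
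\end{abstract}

\section{Introduction}
Let $P$ be a finite set of points in the plane. In a \emph{geometric graph} on $P$, edges are straight segments and the length of a path is the total Euclidean length of its edges. The \emph{spanning ratio} of the graph is the smallest $\lambda$ such that any two vertices $s$ and $t$ are joined by a path of length at most $\lambda \cdot |st|$ (see~\cite{BS13} for a survey). The Delaunay graph of any convex shape has bounded spanning ratio~\cite{BCCS10}, and Bose, De Carufel, and van Renssen~\cite{BCR18} proved that this remains true among line segment constraints. For circles, the worst-case spanning ratio is now known to lie between $1.5932$~\cite{XZ11} and $1.5949$~\cite{MCD26}.

These results show that short paths exist. Much less is known about how well they can be found without a map of the graph. A \emph{local routing algorithm} moves a message from $s$ to $t$ one edge at a time, using the locations of $s$, $t$, the current vertex, and its neighbors, and possibly some memory carried by the message. Its \emph{routing ratio} is the worst-case ratio between the distance traveled and $|st|$, and it is \emph{competitive} if this ratio is bounded. An algorithm is \emph{oblivious} if it uses neither $s$ nor any memory. In that case, all routes to $t$ form a tree, and each vertex can find its parent in this tree on its own.

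The best-known oblivious algorithms are greedy routing and compass routing. Bose and Morin~\cite{BM04} showed that both reach their destination on Delaunay triangulations, but that neither is competitive. On arbitrary triangulations an oblivious algorithm can guarantee delivery, but no local algorithm is competitive~\cite{BBC02}.

The first competitive algorithm for Delaunay triangulations~\cite{BM04} uses constant memory, and the bound on its ratio exceeds $45$. Constant memory also suffices on all triangulations with the diamond property~\cite{BM04b}. For Delaunay triangulations, the bound was lowered to $15.48$ by Bose~\etal~\cite{BCDT17}, to $5.90$ by Bonichon~\etal~\cite{BBCPR17}, and then to $3.56$ by Bonichon~\etal~\cite{BBCDHS23}, which is the best bound that we know of. All of these algorithms steer by the segment $st$, so none is oblivious. In the other direction, no deterministic local algorithm has routing ratio below $1.70$~\cite{BBCPR17}.

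Other empty shapes have been studied as well. For squares, Chew's algorithm~\cite{C86} has ratio $\sqrt{10} \approx 3.16$ and there is a lower bound of $2.70$~\cite{BBCPR17}. For equilateral triangles, Bose~\etal~\cite{BFRV15} showed that the optimal deterministic ratio is $5/\sqrt{3} \approx 2.89$. To our knowledge, this was the smallest routing ratio known for any plane graph that can be built on every point set.

In this paper, we give a deterministic oblivious algorithm for the Delaunay graph of any convex shape $C$. Let $A_C$ be the \emph{aspect ratio} of $C$, that is, its diameter divided by its width. The routing ratio of the algorithm is at most
\[
  \lambda =
  \begin{cases}
    5/2, & \text{if $C$ is a disk,} \\
    1300 \cdot A_C, & \text{for arbitrary $C$.}
  \end{cases}
\]
As far as we know, no competitive oblivious algorithm was known for the Delaunay triangulation, with any constant.

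The algorithms with ratios $5.90$ and $3.56$ follow the triangles crossed by $st$, and their analyses charge the path to progress along this segment. An oblivious algorithm has no such segment. Instead, we assign a cost to every empty homothet of $C$ that has the current vertex on its boundary, and we let the vertex pick the cheapest one. The centers of these homothets form the Voronoi cell of the vertex, so this choice is local. We then show that the cheapest homothet passes through a neighbor at which the cost is lower by at least the length of the edge. If it did not, we could slide it to a cheaper position.

Two ingredients come from earlier work. Measuring the arc from the current vertex to a distinguished point of an empty shape goes back to Chew~\cite{C86} and is central in~\cite{BBCPR17,BBCDHS23}. Following a potential along the family of circles through two points is the method of Xia~\cite{X13} and of Mo, Cheng, and Ding~\cite{MCD26} for the spanning ratio. The new step is to minimize the potential over the Voronoi cell, which turns it into a routing rule.

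We do not close the gap between $1.70$ and $5/2$, and we do not consider constraints. As usual in local routing, we restrict the information available to a vertex, but not its computation.

\section{Preliminaries}
\label{sec:Preliminaries}
Let $C$ be a compact convex set with the origin in its interior. A \emph{homothet} of $C$ is a set $m + rC$ with $r > 0$. We call $m$ its \emph{center} and $r$ its \emph{radius}. It is \emph{empty} if its interior contains no vertex of $P$. In the \emph{generalized Delaunay graph}, two vertices are adjacent if and only if they lie on the boundary of a common empty homothet. We need no general position assumption. When $C$ is a disk, we also allow the graph to be any Delaunay triangulation of $P$.

We call $C$ \emph{round} if it contains the disk of radius 1 and is contained in the disk of radius 2, both centered at the origin. We assume that $C$ is round, and remove this assumption in the proof of Theorem~\ref{theo:General}.

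Let $\gamma(x) = \min\{ r \geq 0 : x \in rC \}$. Since $C$ contains the unit disk, $|\gamma(x) - \gamma(y)| \leq |xy|$. For points $p$ and $m$, let
\[ H(p,m) = m + \gamma(p - m) \cdot C. \]
This is the homothet with center $m$ that has $p$ on its boundary, or the single point $p$ if $m = p$. The \emph{Voronoi cell} of a vertex $p$ is
\[ \Vor(p) = \{ m : \gamma(p - m) \leq \gamma(q - m) \text{ for all } q \in P \}. \]
It consists of the points $m$ for which $H(p,m)$ is empty. It is closed and contains no vertex other than $p$.

\subsection{Auxiliary Lemmas}
We need two facts about homothets. The first is standard. It shows that a vertex can compute its Voronoi cell from its neighbors.

\begin{lemma}
  \label{lem:Local}
  A point $m$ lies in $\Vor(p)$ if and only if no neighbor of $p$ lies in the interior of $H(p,m)$.
\end{lemma}
\begin{proof}
  If $m \in \Vor(p)$, then $H(p,m)$ is empty. Otherwise, shrink $H(p,m)$ by scaling it about $p$, and stop as soon as it is empty. At that moment it has positive radius, and its boundary contains $p$ and a vertex $q$ from the interior of $H(p,m)$. Hence, $q$ is a neighbor of $p$.

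  For a Delaunay triangulation of a degenerate point set, note that $\Vor(p)$ is a convex polygonal region. Each of its sides lies on the bisector of $p$ and a vertex $q$ such that some empty circle passes through no vertices other than $p$ and $q$. Such an edge $pq$ belongs to every Delaunay triangulation.
\end{proof}

The second lemma shows that a homothet can be pushed through one of its chords, and it bounds the direction in which the center moves. The angle that a boundary arc subtends at the center is allowed to exceed $\pi$.

\begin{lemma}
  \label{lem:Push}
  Let $p$ and $b$ lie on the boundary of a homothet $H$ with center $m$, such that the segment $pb$ meets the interior of $H$. Let $\Gamma$ be one of the two boundary arcs between $p$ and $b$, and let $u$ be the unit vector that bisects the angle subtended by $\Gamma$ at $m$. There is a curve $m(\varepsilon)$, defined for small $\varepsilon \geq 0$, with $m(0) = m$ and with right derivative $v \neq 0$ at $0$, such that
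  \begin{enumerate}
    \item[(i)] no point of the other arc lies in the interior of $H(p, m(\varepsilon))$, and
    \item[(ii)] the angle between $v$ and $u$ is at most $\arctan 2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  After a similarity transformation, we may assume that $H = C$, that $m$ is the origin, that $pb$ lies on the vertical line $x = x_0$ with $p$ above $b$, and that $\Gamma$ lies to the right of this line. The upper and lower boundaries of $C$ are the graphs of a concave function $U$ and a convex function $L$. Let $p_\varepsilon$ and $b_\varepsilon$ be the points of these graphs with $x$-coordinate $x_0 - \varepsilon$. Define
  \[ r = r(\varepsilon) = \frac{|pb|}{|p_\varepsilon b_\varepsilon|} \qquad \text{and} \qquad m(\varepsilon) = p - r p_\varepsilon = b - r b_\varepsilon. \]
  Then $H(p, m(\varepsilon)) = m(\varepsilon) + rC$.

  To prove (i), it suffices to show that every point of $m(\varepsilon) + rC$ to the left of $pb$ lies in $C$. Such a point is the image of a point $(x_0 - \varepsilon - d, y)$ of $C$ with $d > 0$, and its $x$-coordinate is $x_0 - rd$. Since $U - L$ is concave and non-negative, $|p_\varepsilon b_\varepsilon| \geq |pb| \cdot d / (d + \varepsilon)$, which gives $rd \leq d + \varepsilon$. Hence, each endpoint of the interval $[x_0 - rd, x_0]$ is at least the corresponding endpoint of $[x_0 - \varepsilon - d, x_0 - \varepsilon]$. By concavity, the average slope of $U$ on the first interval is at most that on the second. Therefore, the $y$-coordinate of our point is
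  \[ U(x_0) + r \big( y - U(x_0 - \varepsilon) \big) \leq U(x_0) - r \big( U(x_0 - \varepsilon) - U(x_0 - \varepsilon - d) \big) \leq U(x_0 - rd). \]
  Symmetrically, it is at least $L(x_0 - rd)$, so the point lies in $C$.

  To prove (ii), let $T_p = (1, U'(x_0))$ and $T_b = (1, L'(x_0))$, where we take left derivatives, and let $r'$ be the right derivative of $r(\varepsilon)$ at $0$. We have
  \begin{equation}
    \label{eq:Velocity}
    v = T_p - r' p = T_b - r' b.
  \end{equation}
  Let $2\theta$ be the angle subtended by $\Gamma$ and let $u^\perp$ be $u$ rotated counterclockwise by $\pi/2$. The unit vectors $\hat p = p/|p|$ and $\hat b = b/|b|$ satisfy $\hat p - \hat b = 2 \sin\theta \cdot u^\perp$ and $\hat p + \hat b = 2 \cos\theta \cdot u$.

  The supporting lines of $C$ at $p$ and $b$ with directions $T_p$ and $T_b$ have distance at least 1 from the origin. Writing $\times$ for the determinant of two vectors, we obtain $v \times p = T_p \times p \geq |T_p|$ and $b \times v = b \times T_b \geq |T_b|$. Thus,
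  \[ 0 < \frac{|T_p|}{|p|} + \frac{|T_b|}{|b|} \leq v \times (\hat p - \hat b) = 2 \sin\theta \, (v \cdot u). \]
  On the other hand, Equation~\ref{eq:Velocity} gives
  \[ \left( \frac{1}{|p|} + \frac{1}{|b|} \right) v = \frac{T_p}{|p|} + \frac{T_b}{|b|} - 2 r' \cos\theta \cdot u. \]
  The factor on the left is at least 1, since $C$ is round. Taking components along $u^\perp$, we find that $|v \cdot u^\perp| \leq |T_p|/|p| + |T_b|/|b| \leq 2 \, (v \cdot u)$, and (ii) follows.
\end{proof}

\section{Oblivious Routing on the Generalized Delaunay Graph Is Competitive}
We first describe the algorithm in terms of a few parameters. We then choose parameters that work for every round shape.

\subsection{The Algorithm}
\label{sec:Algorithm}
Fix constants $\mu > 0$ and $0 < \kappa < 1$ such that any two boundary points $x$ and $y$ of a homothet with center $m$ and radius $r$ satisfy
\begin{equation}
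  \label{eq:Chord}
  |xy| \leq 2 \mu \kappa \, r \sin \frac{\angle xmy}{2}.
\end{equation}
Here and below, $\angle$ denotes an angle in $[0, \pi]$. In particular, $|xy| \leq \mu r \cdot \angle xmy$. Fix also a smooth positive function $f$ on $[0,1]$.

Let $t$ be the destination, let $p \neq t$ be a vertex, and let $m \in \Vor(p)$. We write
\[ r = \gamma(p - m), \qquad D = |mt|, \qquad \alpha = \angle pmt. \]
Note that $D > 0$, and that $D \geq r$ because $t$ is not in the interior of $H(p,m)$. The \emph{cost} of $m$ for $p$ is
\[ V(p,m) = \mu \cdot \big( r \alpha + D \cdot f(r/D) \big), \]
where $r\alpha = 0$ if $m = p$. For a disk, $r\alpha$ is the length of the arc from $p$ to the boundary point closest to $t$. The cost is continuous on $\Vor(p)$ and tends to infinity with $D$. Hence, we can define the \emph{potential}
\[ \Phi(p) = \min \{ V(p,m) : m \in \Vor(p) \}, \]
and we set $\Phi(t) = 0$. For $m \neq p$, we call a point $q$ on the boundary of $H(p,m)$ \emph{good} if
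\[ |pq| \leq \mu r \cdot (\angle pmt - \angle qmt). \]

\medskip
\noindent \textbf{The algorithm:} At a vertex $p \neq t$, find a point $m \in \Vor(p)$ of minimum cost and forward the message to a neighbor of $p$ that is a good point of $H(p,m)$. Break ties lexicographically.
\medskip

By Lemma~\ref{lem:Local}, this rule depends only on $p$, its neighbors, and $t$. We say that the algorithm is \emph{well-defined} if, for every $p \neq t$ and every $m$ of minimum cost, $m \neq p$ and some neighbor of $p$ is good.

\begin{lemma}
  \label{lem:Ratio}
  If the algorithm is well-defined, it reaches $t$ from any vertex $s$ along a path of length at most $\mu f(0) \cdot |st|$.
\end{lemma}
\begin{proof}
  Suppose that $p$ picks the center $m$ and forwards the message to $q$. Then $m \in \Vor(q)$ and $H(q,m) = H(p,m)$. If $q \neq t$, it follows that
  \[ \Phi(q) \leq V(q,m) = V(p,m) - \mu r \cdot (\angle pmt - \angle qmt) \leq \Phi(p) - |pq|. \]
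  If $q = t$, then $|pq| \leq \mu r \alpha \leq \Phi(p)$, so again $\Phi(q) \leq \Phi(p) - |pq|$. Hence, no vertex is visited twice, and the message reaches $t$ after traveling at most $\Phi(s) \leq V(s,s) = \mu f(0) \cdot |st|$.
\end{proof}

It remains to find a good neighbor. To this end, we identify an arc of good points. Let $m \neq p$. We measure polar angles around $m$ from the ray $mt$, oriented such that $p$ has polar angle $\alpha$. Define $\theta \in [0, \pi]$ and $\psi$ by
\[ \theta + \kappa \sin\theta = \alpha \qquad \text{and} \qquad \psi = \kappa \sin\theta. \]
The \emph{front arc} of $H(p,m)$ consists of the boundary points with polar angle in $[\psi - \theta, \psi + \theta]$. One of its endpoints is $p$ and we call the other one $b$. The rest of the boundary is the \emph{back arc}. If $\alpha = 0$, the front arc is the single point $p$. If $\alpha = \pi$, it is the entire boundary.

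\begin{lemma}
  \label{lem:FrontArc}
  Every point of the front arc is good.
\end{lemma}
\begin{proof}
  Let $q$ be a boundary point with polar angle $\omega \in [\psi - \theta, \psi + \theta]$. This interval is contained in $[-\pi, \pi]$, so $\angle qmt = |\omega|$. If $\omega \geq 0$, then $|pq| \leq \mu r \cdot (\alpha - \omega)$. If $\omega < 0$, we apply Equation~\ref{eq:Chord} to both $pb$ and $bq$ and obtain
  \[ |pq| \leq |pb| + |bq| \leq 2 \mu r \psi + \mu r \cdot (\theta - \psi - |\omega|) = \mu r \cdot (\alpha - |\omega|). \qedhere \]
\end{proof}

\subsection{Routing Ratio}
At a boundary point $x$ of $C$ whose tangent has distance $h$ from the origin, arc length grows at rate $|x|^2/h \leq 4$ with respect to the polar angle. Since $4\omega \leq 4\pi \sin(\omega/2)$ for $0 \leq \omega \leq \pi$, Equation~\ref{eq:Chord} holds for every round shape whenever $\mu\kappa \geq 2\pi$. We take
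\[ \mu = 26, \qquad \kappa = 1/4, \qquad f \equiv 25. \]

\begin{lemma}
  \label{lem:GeneralDescent}
  With these parameters, the algorithm is well-defined for every round shape.
\end{lemma}
\begin{proof}
  Let $m$ have minimum cost for $p$. The point of $pt$ at a small distance $\varepsilon$ from $p$ lies in $\Vor(p)$ and has cost at most $\mu \cdot (\pi\varepsilon + 25 (|pt| - \varepsilon)) < V(p,p)$. Hence, $m \neq p$.

  Assume that no neighbor of $p$ is good. By Lemma~\ref{lem:FrontArc}, every neighbor lies outside $H = H(p,m)$ or on its back arc. By Lemma~\ref{lem:Local}, a sufficiently short motion of $m$ stays in $\Vor(p)$, provided that no point of the back arc enters the interior of the homothet. We claim that there is such a motion whose initial velocity $v \neq 0$ makes an angle of at most $\arctan 2 + \kappa$ with the ray $mt$. We distinguish three cases.

  \textbf{Case (a):} $\alpha \in \{0, \pi\}$. We move $m$ straight towards $t$. If $\alpha = 0$, this shrinks $H$ about $p$. If $\alpha = \pi$, the back arc has no points.

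  \textbf{Case (b):} $0 < \alpha < \pi$ and $pb$ meets the interior of $H$. We apply Lemma~\ref{lem:Push} to the front arc. The claim follows, since the bisector $u$ has polar angle $\psi \in [0, \kappa]$.

  \textbf{Case (c):} $0 < \alpha < \pi$ and $pb$ is part of the boundary of $H$. The line through $pb$ has distance at least $r$ from $m$, while $p$ and $b$ have distance at most $2r$ from $m$. Hence, $\angle pmb \leq 2\pi/3$. If $pb$ is the front arc, then $\theta \leq \pi/3$ and we shrink $H$ about $p$. The center moves towards $p$, at an angle of $\alpha \leq \pi/3 + \kappa$ with $mt$. Otherwise, the back arc is contained in $pb$ and $\theta \geq 2\pi/3$. We then enlarge $H$ about $p$. The line through $pb$ remains a supporting line, and the center moves away from $p$, at an angle of $\pi - \alpha \leq \pi/3$ with $mt$. Since $\pi/3 < \arctan 2$, the claim follows.

  At the start of this motion, $r$ changes at rate at most $|v|$, and $\alpha$ changes at rate at most $|v|/|mp| + |v|/D \leq 2|v|/r$. Thus, $r\alpha$ increases at rate at most $(\pi + 2) |v| < 5.15 |v|$. Meanwhile, $25 D$ decreases at rate at least $25 |v| \cos(\arctan 2 + 1/4) > 25 \cdot 0.21 |v| = 5.25 |v|$. So the cost decreases, which contradicts the choice of $m$.
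\end{proof}

An affine transformation now extends the result to all convex shapes.

\begin{theorem}
  \label{theo:General}
  For every convex shape $C$, there is a deterministic oblivious routing algorithm for the generalized Delaunay graph with routing ratio at most $1300 \cdot A_C$.
\end{theorem}
\begin{proof}
  By John's theorem~\cite{J48}, there is an ellipse $E$ such that $E \subseteq C \subseteq 2E$, where we place the origin at the center of $E$. The major axis of $E$ is at most the diameter of $C$, and its minor axis is at least half the width of $C$. Hence, the ratio of its axes is at most $2 A_C$. Apply a linear map that takes $E$ to the unit disk to both $C$ and $P$. This makes $C$ round and does not change which vertices are adjacent. By Lemmas~\ref{lem:Ratio} and~\ref{lem:GeneralDescent}, the algorithm has routing ratio at most $26 \cdot 25 = 650$ in the image. Mapping back multiplies the ratio of two lengths by at most $2 A_C$.
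\end{proof}

The linear dependency on $A_C$ is necessary. For a rectangle with sides $l \geq w$, the lower bound of Bose, De Carufel, and van Renssen~\cite{BCR18} shows that even the spanning ratio can exceed $2l/w > A_C$. The constant in Theorem~\ref{theo:General}, however, is large, since we bounded the change in $r\alpha$ and the change in $D$ separately.

\section{The Empty-Circle Delaunay Graph}
\label{sec:Circles}
In this section, $C$ is the unit disk. Here we can compute the change in cost exactly and choose $f$ to match it. Equation~\ref{eq:Chord} holds with equality when $\mu\kappa = 1$. We take
\[ \mu = \frac{8}{7}, \qquad \kappa = \frac{7}{8}, \qquad f(\rho) = \frac{35}{16} - \frac{31}{20} \rho - \frac{2}{5} \rho^2 - \frac{1}{6} \rho^3. \]
The function $f$ is decreasing on $[0,1]$ and $f(1) = 17/240$, so it is positive. Furthermore, $\mu f(0) = 5/2$.

We first prove an inequality for the function
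\[ F(z, \psi, \rho) = \sqrt{1 - z^2} + z \left( \arcsin z + \frac{\pi}{2} + \psi + f'(\rho) \right) + \rho \sin\psi - \big( f(\rho) - \rho f'(\rho) \big) \cos\psi. \]
After that, we show that $\mu F$ is the rate at which the cost changes when a disk is pushed through the chord $pb$. Since $F$ is convex in $(z, \psi)$, it suffices to check the inequality at twelve points.

\begin{lemma}
  \label{lem:Inequality}
  For all $\theta \in [0, \pi]$ and $\rho \in [0,1]$, we have $F(-\cos\theta, \frac{7}{8} \sin\theta, \rho) < 0$.
\end{lemma}
\begin{proof}
  Fix $\rho \in [0,1]$. We use that
  \[ f'(\rho) = -\frac{31}{20} - \frac{4}{5} \rho - \frac{1}{2} \rho^2 \qquad \text{and} \qquad f(\rho) - \rho f'(\rho) = \frac{35}{16} + \frac{2}{5} \rho^2 + \frac{1}{3} \rho^3. \]

  \textbf{Convexity:} We claim that $F$ is a convex function of $(z, \psi)$ on $[-1,1] \times [0, 7/8]$. It is continuous on this rectangle, and in the interior
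  \[ F_{zz} = \frac{1}{\sqrt{1 - z^2}} \geq 1, \qquad F_{z\psi} = 1, \qquad F_{\psi\psi} = (f - \rho f') \cos\psi - \rho \sin\psi. \]
  The convex function $f - \rho f'$ lies above its tangent at $\rho = 3/4$, so it is at least $1.68 + 1.16\rho$. Since $\cos\psi \geq 0.64$ and $\sin\psi \leq 0.77$, we get $F_{\psi\psi} \geq 0.64 \cdot (1.68 + 1.16\rho) - 0.77\rho > 1$. Hence, the Hessian is positive definite.

  \textbf{Reduction to twelve points:} Let $Q$ be the convex hull of the points
  \[ (\pm 1, 0), \ \ (\pm 1, 0.14), \ \ (\pm 0.91, 0.41), \ \ (\pm 0.72, 0.63), \ \ (\pm 0.46, 0.79), \ \ (\pm 0.16, 0.875). \]
  We claim that $Q$ contains the half-ellipse traced by $(-\cos\theta, \frac{7}{8}\sin\theta)$. Take the regular 20-gon that is circumscribed about the unit circle and has a vertical side, and scale it vertically by $7/8$. Its vertices in the first quadrant are $(\cos\omega, \frac{7}{8} \sin\omega)/\cos 9^\circ$ for $\omega = 9^\circ, 27^\circ, \ldots, 81^\circ$. Rounded up, they are
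  \[ (1, 0.1386), \ \ (0.9022, 0.4022), \ \ (0.7160, 0.6265), \ \ (0.4597, 0.7894), \ \ (0.1584, 0.875). \]
  For each of its defining points $(z, \psi)$, the polygon $Q$ contains the rectangle $[-|z|, |z|] \times [0, \psi]$. Hence, it contains these five vertices and their mirror images in the vertical axis. It therefore contains the upper half of the scaled 20-gon, and with it the half-ellipse. By convexity, it suffices to show that $F < 0$ at the twelve points.

  \textbf{Checking the twelve points:} For fixed $(z, \psi)$, we have $F = c_0 + c_1 \rho + c_2 \rho^2 + c_3 \rho^3$, where
  \begin{gather*}
    c_0 = \sqrt{1 - z^2} + z \left( \arcsin z + \frac{\pi}{2} + \psi - \frac{31}{20} \right) - \frac{35}{16} \cos\psi, \\
    c_1 = \sin\psi - \frac{4}{5} z, \qquad c_2 = -\frac{1}{2} z - \frac{2}{5} \cos\psi, \qquad c_3 = -\frac{1}{3} \cos\psi.
  \end{gather*}
  The following table lists upper bounds on these coefficients. The last column is an upper bound on the resulting cubic over $[0,1]$.
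  \[
  \begin{array}{rr|rrrr|r}
    z & \psi & c_0 & c_1 & c_2 & c_3 & \text{maximum} \\ \hline
     1    & 0     & -0.595 & -0.800 & -0.900 & -0.333 & -0.595 \\
     1    & 0.14  & -0.434 & -0.660 & -0.896 & -0.330 & -0.434 \\
     0.91 & 0.41  & -0.159 & -0.329 & -0.821 & -0.305 & -0.159 \\ \hline
     0.72 & 0.63  & -0.026 &  0.014 & -0.683 & -0.269 & -0.025 \\
     0.46 & 0.79  & -0.058 &  0.343 & -0.511 & -0.234 & -0.007 \\
     0.16 & 0.875 & -0.245 &  0.640 & -0.336 & -0.213 & -0.027 \\
    -0.16 & 0.875 & -0.532 &  0.896 & -0.176 & -0.213 & -0.022 \\ \hline
    -0.46 & 0.79  & -0.804 &  1.079 & -0.051 & -0.234 & -0.010 \\
    -0.72 & 0.63  & -0.963 &  1.166 &  0.037 & -0.269 & -0.029 \\
    -0.91 & 0.41  & -0.943 &  1.127 &  0.089 & -0.305 & -0.032 \\
    -1    & 0.14  & -0.756 &  0.940 &  0.104 & -0.330 & -0.042 \\
    -1    & 0     & -0.637 &  0.800 &  0.100 & -0.333 & -0.070
  \end{array}
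  \]
  In the first three rows, the cubic is decreasing and its maximum is at $\rho = 0$. In the next four rows, it is concave and its maximum is at the positive root of its derivative, which is approximately $0.010$, $0.281$, $0.605$, and $0.940$, respectively. In the last five rows, its derivative is concave and is positive at both $0$ and $1$, so its maximum is at $\rho = 1$. All twelve maxima are negative.
\end{proof}

We now use this inequality to find a good neighbor.

\begin{lemma}
  \label{lem:CircleDescent}
  With these parameters, the algorithm is well-defined for the disk.
\end{lemma}
\begin{proof}
  Let $m$ have minimum cost for $p$. When a center starts at $p$ and moves towards $t$ at unit speed, it initially stays in $\Vor(p)$, and its cost changes at rate $\mu \cdot (\pi + f'(0) - f(0)) = \mu F(1,0,0) < 0$. Hence, $m \neq p$.

  Assume that no neighbor of $p$ is good. By Lemma~\ref{lem:FrontArc}, every neighbor lies outside $H(p,m)$ or on its back arc. Let $u$ be the unit vector with polar angle $\psi$ and let $m(\varepsilon) = m + \varepsilon u$. For a point $q$ of the back arc with polar angle $\omega$, and for $\varepsilon > 0$, we have
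  \[ |q - m(\varepsilon)|^2 - |p - m(\varepsilon)|^2 = 2 \varepsilon r \cdot \big( \cos\theta - \cos(\omega - \psi) \big) > 0. \]
  Thus, $q$ lies outside $H(p, m(\varepsilon))$, and Lemma~\ref{lem:Local} implies that $m(\varepsilon) \in \Vor(p)$ for all small $\varepsilon > 0$.

  We compute the right derivative of the cost at $\varepsilon = 0$. The ray $mp$ makes an angle of $\theta$ with $u$ on one side, and the ray $mt$ makes an angle of $\psi$ with $u$ on the other side. Therefore,
  \[ \frac{dr}{d\varepsilon} = -\cos\theta, \qquad \frac{dD}{d\varepsilon} = -\cos\psi, \qquad \frac{d\alpha}{d\varepsilon} = \frac{\sin\theta}{r} + \frac{\sin\psi}{D}. \]
  These formulas also hold when $\alpha \in \{0, \pi\}$, since then $\theta = \alpha$, $\psi = 0$, and $\alpha$ remains constant. With $\rho = r/D$ and $\alpha = \theta + \psi$, we obtain
  \[ \frac{1}{\mu} \cdot \frac{dV}{d\varepsilon} = \sin\theta - \big( \theta + \psi + f'(\rho) \big) \cos\theta + \rho \sin\psi - \big( f(\rho) - \rho f'(\rho) \big) \cos\psi. \]
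  For $z = -\cos\theta$, we have $\sin\theta = \sqrt{1 - z^2}$ and $\theta = \arcsin z + \pi/2$. So the right-hand side equals $F(-\cos\theta, \frac{7}{8} \sin\theta, \rho)$, which is negative by Lemma~\ref{lem:Inequality}. This contradicts the choice of $m$.
\end{proof}

Combining Lemmas~\ref{lem:Ratio} and~\ref{lem:CircleDescent} gives our main result.

\begin{theorem}
  \label{theo:Circle}
  There is a deterministic oblivious routing algorithm that, on any Delaunay triangulation, routes from any vertex $s$ to any vertex $t$ along a path of length at most $\frac{5}{2} \cdot |st|$.
\end{theorem}

This ratio is below the lower bounds of $2.70$ for squares~\cite{BBCPR17} and $5/\sqrt{3}$ for equilateral triangles~\cite{BFRV15}, both of which hold even for algorithms that know the source.

We note that the minimization need not be carried out exactly. Fix $0 < \delta < 1$. A vertex $p$ that is adjacent to $t$ may forward the message to $t$, since $|pt| \leq \Phi(p)$ by the proof of Lemma~\ref{lem:Ratio}. Any other vertex $p$ may forward it to any neighbor $q$ for which some center $m \in \Vor(p) \cap \Vor(q)$ satisfies $V(q,m) + (1 - \delta) |pq| < \Phi(p)$. By Lemma~\ref{lem:CircleDescent}, some neighbor satisfies this inequality with a margin of $\delta |pq|$. The proof of Lemma~\ref{lem:Ratio} then gives a routing ratio of at most $5/(2 - 2\delta)$.

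\section{Conclusion}
On every generalized Delaunay graph, the location of the destination is all that a message needs to carry in order to follow a short path. The routing ratio is linear in the aspect ratio of the empty shape, and for circles it is at most $5/2$.

The optimal routing ratio of the Delaunay triangulation now lies between $1.70$ and $2.5$, and we do not expect the upper bound to be tight. Our cost is linear in the angle $\alpha$, which is what reduces the analysis to twelve cubics. A cost with a more general dependency on $\alpha$ may give a smaller constant. It would also be interesting to know whether memory helps at all: is the optimal ratio attained by an oblivious algorithm?

Finally, our algorithm may leave the segment $st$ far behind, so among constraints it could lose sight of the destination. Is competitive oblivious routing between visible vertices possible on the constrained generalized Delaunay graphs of~\cite{BCR18}, or is the location of the source needed there?

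\end{document}
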